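\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\sech}{\operatorname{sech}}

\title{Optimal Approximation of Curie--Weiss Moments\\ by Ising Models on Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every moment of the Ising model on a $d$-regular graph is within $C/(d-\lambda_2)$ of the corresponding Curie--Weiss moment, where $\lambda_2$ is the second largest adjacency eigenvalue. The constant depends only on an upper bound for the inverse temperature. In particular, the estimate is uniform in the order of the moment, in the size of the graph, and through the critical point. On expanders the error is $O(1/d)$ for every set of spins, improving the average error $O(k/\sqrt d)$ obtained by Bresler and Nagaraj for $k$th order moments on Ramanujan graphs. We prove matching lower bounds.
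\end{abstract}

\section{Introduction}

Dense graphical models are costly to store and to compute with, so it is natural to ask what is lost when one is replaced by a sparse model. The basic test case is the Ising model, which gives $x\in\{-1,1\}^n$ probability proportional to $\exp(\frac12x^\intercal Jx)$. The Curie--Weiss model puts interaction $\beta/n$ on every pair of nodes. Its sparse counterpart puts interaction $\beta/d$ on the edges of a $d$-regular graph.

Bresler and Nagaraj~\cite{BN} compared the two by Stein's method. They assumed that $\beta>1$ is fixed and that all nontrivial adjacency eigenvalues are at most $\epsilon d$ in absolute value, with $\epsilon<\epsilon_0(\beta)$. They proved that the $k$th order moments then differ by at most $kC(\beta)(\epsilon+1/n)$ on average over sets of $k$ nodes. For sparse graphs this is at best of order $k/\sqrt d$. We determine the correct rate.

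\begin{theorem}[Informal version of Theorems~\ref{t:main} and~\ref{t:lower}]
On every $d$-regular graph and at every temperature, each moment of the Ising model is within $O(1/(d-\lambda_2))$ of its Curie--Weiss value, uniformly for bounded $\beta$. This order cannot be improved, even for the average over pairs.
\end{theorem}

The proof has two parts. Up to slightly beyond the critical point, we condition on a noisy copy of the magnetization and apply a Poincar\'e inequality. At lower temperatures we use correlation inequalities and need no information about mixing. The main tool there is an inequality of Lebowitz~\cite{Leb}. Combined with expansion, it bounds the distance of the correlation matrix from a rank one matrix by a derivative in $\beta$. The error of the mean-field approximation then satisfies a differential inequality that forces it down to order $1/(d-\lambda_2)$. Differential inequalities in temperature and field, and the trading of one parameter for another, are classical ideas~\cite{ABF,AG}.

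Several other works compare these models. Reinert and Ross~\cite{RR} found the method of~\cite{BN} independently and applied it to fast mixing models. Deb and Mukherjee~\cite{DM} showed that the magnetization has Curie--Weiss fluctuations if $\lambda_2/d$ stays away from $1$ and $d\gg\sqrt n$. They also approximated the log-partition function to within $O(n/d)$. (Both results carry logarithmic corrections at $\beta=1$.) Deb, Mukherjee, Mukherjee and Yuan~\cite{DMMY} bounded spin correlations at fixed temperatures, with applications to graphs whose degree grows like a power of $n$. For locally tree-like regular graphs, Montanari, Mossel and Sly~\cite{MMS} identified the local limit of the model. Our bound needs no relation between $d$ and $n$ and no assumption on local structure.

Section~\ref{s:prelim} collects tools, and Section~\ref{s:results} states the results. Section~\ref{s:ideas} outlines the proof of the upper bound, which occupies Sections~\ref{s:window}--\ref{s:proof}. Section~\ref{s:lower} proves the lower bounds.

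\section{Preliminaries}\label{s:prelim}

\subsection{Glauber Dynamics and the Stein Identity}

Let $J$ be symmetric with zero diagonal, and consider the measure proportional to $\exp(\frac12x^\intercal Jx+\sum_iH_ix_i)$. We write $\av{\cdot}$ for expectation, $\av{\cdot\,;\cdot}$ for covariance, $\|\cdot\|_p$ for the $L^p$ norm, and $\|\cdot\|=\|\cdot\|_2$. Set
\[
x_R=\prod_{i\in R}x_i,\qquad \ell_i=(Jx)_i+H_i,\qquad \zeta_i=\tanh\ell_i,\qquad u_i=\av{x_i},\qquad \Gamma_{ij}=\av{x_ix_j}.
\]
Let $\partial_iF$ be half the difference between the values of $F$ at $x_i=1$ and $x_i=-1$. Since $\zeta_i$ is the conditional mean of $x_i$ given the other spins,
\begin{equation}\label{e:stein}
\av{(x_i-\zeta_i)F}=\av{(1-\zeta_i^2)\,\partial_iF}.
\end{equation}
This identity underlies the use of Stein's method in~\cite{Cha,BN}.

\begin{lemma}\label{l:replace}
If $|\ell_i|\le A$ and $|J_{ij}|\le A/d$ for all $i,j$, then $|\av{x_R}-\av{\prod_{i\in R}\zeta_i}|\le C(A)/d$ for every $R$.
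\end{lemma}

\begin{proof}
Replace the spins $x_i$ by $\zeta_i$ one at a time. At step $l$ the product $F$ of the other factors satisfies $|\partial_iF|\le(l-1)(\tanh A)^{l-2}A/d$. Apply~\eqref{e:stein} and sum over $l$.
\end{proof}

The next lemma follows the method of Wang~\cite{Wang}, who combined the integrated Bakry--\'Emery criterion with a two-spin estimate. The appendix gives a short proof for bounded local fields.

\begin{lemma}\label{l:poincare}
If $|\ell_i|\le A$ for all $i$, then every function $F$ satisfies
\[
\Big(1-\lambda_{\max}(J)-C(A)\max_i\sum_jJ_{ij}^2\Big)\Var F\le\sum_i\|\partial_iF\|^2.
\]
\end{lemma}

\subsection{Correlation Inequalities}

In this subsection the model is ferromagnetic, meaning $J_{ij}\ge0$ and $H_i\ge0$. Fields may be viewed as couplings to an additional \emph{ghost} spin. We use the following standard facts~\cite{FV,GHS}.
\begin{itemize}
\item (Griffiths) $\av{x_R}\ge0$ and $\av{x_R;x_S}\ge0$. Hence moments increase with couplings and fields.
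\item (FKG) Increasing functions have nonnegative covariance.
\item (GHS) The joint cumulant $\av{x_a;x_i;x_j}$ is nonpositive.
\end{itemize}
By GHS, $u_a$ is a concave function of a uniform field $H\ge0$. Therefore
\begin{equation}\label{e:ghs}
\sum_i\av{x_a;x_i}=\partial_Hu_a\le\frac{u_a}H\le\partial_Hu_a\big|_{H=0}.
\end{equation}
The upper bound in the next lemma is the classical mean-field bound; see~\cite{Tho}.

\begin{lemma}\label{l:mf}
$\av{\ell_a}\big(1-\av{\ell_a^2}\big)\le u_a\le\tanh\av{\ell_a}$.
\end{lemma}

\begin{proof}
In the random-cluster representation~\cite{DC}, the cluster of the ghost has spin $+1$ and the other clusters have independent uniform signs. Thus $\ell_a=\Theta+\Xi$, where $\Theta\ge0$ is determined by the clusters and $\Xi$ is conditionally symmetric. It follows that
\begin{equation}\label{e:fk}
u_a=\E\,\frac12\int_{\Xi-\Theta}^{\Xi+\Theta}\sech^2t\,dt=\E\,\frac{\sinh2\Theta}{\cosh2\Theta+\cosh2\Xi}.
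\end{equation}
This is at most $\E\tanh\Theta\le\tanh\E\Theta$. Since $\sech^2t\ge1-t^2$, it is at least $\av{\ell_a}-\av{\ell_a^3}/3$. Finally, $\av{\ell_a^3}\le3\av{\ell_a}\av{\ell_a^2}$ by GHS.
\end{proof}

We need truncated forms of Newman's Gaussian inequality~\cite{New}, which are proved in the appendix.

\begin{lemma}\label{l:newman}
Let $S$ be a list of nodes, possibly with repetitions. The sums below run over entries, or pairs of entries, of $S$.
\begin{enumerate}
\item[(a)] $\av{x_a;x_S}\le\sum_{k}\av{x_a;x_k}\av{x_{S\setminus k}}$.
\item[(b)] In zero field, $\av{x_ax_b;x_S}\le\sum_{\{k,l\}}\av{x_ax_b;x_kx_l}\av{x_{S\setminus\{k,l\}}}$.
\end{enumerate}
\end{lemma}

We also use duplicate variables~\cite{Gin,Leb}. Fix $R$ and let $T_{ij}=\av{x_R;x_ix_j}\ge0$. For independent samples $x,x'$, put
\[
\tau_k=x_kx_k',\qquad \omega_{ij}=\tfrac14(x_R-x'_R)(x_i-x'_i)(x_j+x'_j).
\]
Given $\tau$, the law of $x$ is ferromagnetic, and $\omega_{ij}$ is $x_Rx_ix_j$ times a nonnegative function of $\tau$. Griffiths' inequality and direct expansion give
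\begin{equation}\label{e:dup}
\E[\omega_{ij}\mid\tau]\ge0,\qquad \E[\omega_{ij}+\omega_{ji}]=T_{ij},\qquad \E[(\omega_{ij}-\omega_{ji})\tau_k]=T_{ik}\Gamma_{jk}-T_{jk}\Gamma_{ik}.
\end{equation}
Taking $R=\{a,b\}$ and $k=b$ yields Lebowitz's inequality
\begin{equation}\label{e:leb}
|\Gamma_{ai}\Gamma_{bj}-\Gamma_{aj}\Gamma_{bi}|\le\av{x_ax_b;x_ix_j}.
\end{equation}

\section{Ising Model and Approximation Results}\label{s:results}

Let $G$ be a simple connected $d$-regular graph on $[n]$. Let $B$ be its adjacency matrix and $\lambda_2$ the second largest eigenvalue of $B$. Denote by $\mu$ the Curie--Weiss model, with $J_{ij}=\beta/n$ for $i\ne j$, and by $\nu$ the model with $J=\frac\beta dB$. Both have zero field. Their moments are $\rho[R]=\E_\mu x_R$ and $\tilde\rho[R]=\E_\nu x_R$.

\begin{theorem}\label{t:main}
For every $\bar\beta<\infty$ there is a constant $C(\bar\beta)$ such that, for all $n$, $d$ and $G$ as above and all $\beta\in[0,\bar\beta]$,
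\[
\max_{R\subseteq[n]}\big|\rho[R]-\tilde\rho[R]\big|\le\frac{C(\bar\beta)}{d-\lambda_2}.
\]
\end{theorem}

Suppose that the nontrivial eigenvalues of $B$ are at most $\epsilon d$ in absolute value. Computing $\tr B^2$ shows that $1/d\le\epsilon^2+1/n$. The bound is then at most $C(\epsilon^2+1/n)/(1-\epsilon)$, for any $\epsilon<1$. So Theorem~\ref{t:main} contains the moment theorem of~\cite{BN}, with $\epsilon$ squared, no factor $k$, and a maximum in place of the average.

The bound is sharp already for the average pair error $\mathcal E=\binom n2^{-1}\sum_{|R|=2}|\rho[R]-\tilde\rho[R]|$.

\begin{theorem}\label{t:lower}
(a) For every $\beta>1$ there is $c(\beta)>0$ such that $\mathcal E\ge c(\beta)/d$ on every $d$-regular graph with $n\ge d^2/c(\beta)$.

(b) There is an absolute constant $c>0$ such that, for all integers $d$ and $1\le\kappa\le cd$, some $d$-regular graph with $d-\lambda_2=2\kappa$ has $\mathcal E\ge c/(d-\lambda_2)$ at some $\beta\in[1,2]$.
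\end{theorem}

\begin{remark}
We do not track the dependence of $C$ on $\bar\beta$, but some dependence is necessary. On the complete graph, with $\beta>1$ and even $|R|=k$ fixed, Laplace's method gives $n(\tilde\rho[R]-\rho[R])\to\beta\,\partial_\beta(m_*^k)$. Here $m_*$ is the largest solution of $m_*=\tanh\beta m_*$. For large $\beta$ and $k\approx e^{2\beta}$, the limit is of order $\beta$.
\end{remark}

\section{Ideas in the Proof of Theorem~\ref{t:main}}\label{s:ideas}

\subsection{Overview}

Odd moments vanish, so let $k=|R|\ge2$ be even. We assume $\bar\beta\ge2$ and write
\[
P=\frac Bd,\qquad h=Px,\qquad m=\frac1n\sum_ix_i,\qquad K=\min(d,\,d-\lambda_2),\qquad\gamma=\frac Kd.
\]
Then $P$ has spectral gap at least $\gamma$, and $K\ge(d-\lambda_2)/2$. Let $c_0\le1/300$ be a small absolute constant, fixed in Section~\ref{s:order}. Let $L=L(\bar\beta)\ge1/c_0$ be a large constant, chosen last. Since all moments lie in $[0,1]$, we may assume $K\ge L/c_0$. Put
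\[
\delta_1=\max(L/K,\;c_0\gamma),\qquad\text{so that}\qquad\delta_1\le c_0,\qquad\delta_1^2d\ge c_0L\ge1.
\]
Positive constants $c,C$ may change from line to line. They depend at most on $\bar\beta$, and not on $L$ until Section~\ref{s:proof}. The notation $\asymp$ and $O(\cdot)$ follows the same convention. The proof has three steps.
\begin{enumerate}
\item[Step 1:] If $\gamma K$ is large, we compare $\mu$ and $\nu$ directly for $\beta\le1+\gamma/100$ (Proposition~\ref{p:window}).
\item[Step 2:] At $\beta=1+2\delta_1$ we show that $\av{x_am}\ge c\delta_1$ at \emph{every} node (Proposition~\ref{p:order}). We magnetize the model with a field, and then exchange the field for a small increase in $\beta$.
\item[Step 3:] A differential inequality improves this to $\tilde\rho[R]=m_*^k+O(1/K)$ for $\beta\ge1+3\delta_1$ (Proposition~\ref{p:sharp}).
\end{enumerate}

\subsection{The Curie--Weiss Model}

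Let $\frac12\le\beta\le\bar\beta$, and set
\[
U(y)=\tfrac12\beta y^2-\log\cosh\beta y,\qquad\psi(y)=\tanh^k\beta y,\qquad z=y^2-m_*^2.
\]
By the product formula for $\cosh$, the second derivative of $U$ with respect to $y^2$ lies between two positive constants for $|y|\le2$. For $\beta=1+\delta>1$ it follows that
\begin{equation}\label{e:calc}
\begin{gathered}
m_*^2\asymp\delta,\qquad1-\beta(1-m_*^2)\asymp\delta,\qquad\partial_\beta(m_*^2)\le C,\\
\tanh\beta y-y\ge cy(m_*^2-y^2)\quad\text{for }0\le y\le m_*.
\end{gathered}
\end{equation}
On $[-2,2]$, the first two derivatives of $\psi$ with respect to $y$ or $y^2$ are bounded uniformly in $k$.

Let $Y=m+Z/\sqrt{\beta n}$, with $Z$ an independent standard Gaussian. Under $\mu$, the density of $Y$ is proportional to $e^{-nU}$. Given $Y$, the spins are independent with mean $\tanh\beta Y$, so $\rho[R]=\E_\mu\psi(Y)$. Integration by parts gives
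\begin{equation}\label{e:ibp}
\E_\mu\big[Y(Y-\tanh\beta Y)\big]=\frac1{\beta n}.
\end{equation}
The following estimates are proved in the appendix.

\begin{lemma}\label{l:cw}
(a) Let $n^{-1/2}\le\eta\le1$ and $|W(y)|\le An\eta(|z|+\eta)$. Under the density proportional to $e^{-nU+W}$ on $[-2,2]$, we have $\E z^2\le C(A,\bar\beta)\eta^2$.

(b) If $\beta=1+\delta>1$, then $|\rho[R]-m_*^k|\le C/(\delta n)$.
\end{lemma}

\subsection{Bounds That Need No Expansion}

\begin{lemma}\label{l:upper}
Under $\nu$ with $\beta=1+\delta>1$, both $\av{\zeta_a^k}$ and $\tilde\rho[R]$ are at most $m_*^k+C/(\delta d)$.
\end{lemma}

\begin{proof}
Let $\Delta=h_a-(P\zeta)_a=\sum_iP_{ai}(x_i-\zeta_i)$. Flipping one spin changes $\Delta$ and $\psi'(h_a)$ by $O(1/d)$. So $\av{\Delta^2}$ and $\av{\Delta\psi'(h_a)}$ are $O(1/d)$ by~\eqref{e:stein}. Taylor's formula gives
\[
\av{\zeta_a^k}=\av{\psi(h_a)}\le\av{\psi((P\zeta)_a)}+C/d.
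\]
Write $\psi(y)=\Phi(y^k)$. The derivative $\Phi'(y^k)=(y^{-1}\tanh\beta y)^{k-1}\beta\sech^2\beta y$ is positive and decreases in $y>0$. By Jensen's inequality, $M=\max_a\av{\zeta_a^k}$ satisfies
\[
M\le\Phi(M)+C/d\le m_*^k+\beta(1-m_*^2)(M-m_*^k)+C/d.
\]
Now apply~\eqref{e:calc}, and then Lemma~\ref{l:replace} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{l:apriori}
Let $d^{-1/2}\le\delta\le A$. Consider a ferromagnet on any finite set, with fields at most $\delta^{3/2}$ and with row sums of $J$ at most $1+A\delta$. Suppose $J=J'+J''$, where $0\le J'_{ij}\le A/d$ and $J''\ge0$ has row sums at most $A\delta$. Then
\[
\av{x_S}\le C(A,|S|)\,\delta^{|S|/2},\qquad\|w^\intercal x\|_p\le C(A,p)\sqrt\delta
\]
for every set $S$ and every probability vector $w$ with entries at most $1/d$.
\end{lemma}

\begin{proof}
We may raise all fields to $\delta^{3/2}$. By Lemma~\ref{l:mf}, $s=\max_iu_i$ satisfies $s+s^3/3\le(1+A\delta)s+\delta^{3/2}$, so $s\le C\sqrt\delta$. For $i\ne j$, FKG applied to $\ell_i-\zeta_i$, followed by~\eqref{e:ghs}, gives
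\[
\av{x_i;x_j}=\av{\zeta_i;x_j}\le\av{\ell_i;x_j}\le\frac Ad\cdot\frac C\delta+A\delta\le C\delta.
\]
The first bound follows by induction from Lemma~\ref{l:newman}(a). For the second, expand an even power of $w^\intercal x$. Each coincidence of indices has weight $O(1/d)=O(\delta)$ and cancels at most two spins.
\end{proof}

We record a consequence for $\nu$ with $\beta=1+\delta$ and $\delta\ge d^{-1/2}$. Let $w$ be as in the lemma and $t=\delta^{3/2}d$. Applying the lemma with fields $sw$ for $0\le s\le t$ gives $\log\av{e^{tw^\intercal x}}\le Ct\sqrt\delta$. Hence $\nu(|w^\intercal x|>(C+r)\sqrt\delta)\le2e^{-r\delta^2d}$. For $Z_a=\sqrt\delta+|m|+|h_a|$ and a large $C'$, this gives $\av{Z_a^4\mathbf 1\{Z_a>C'\sqrt\delta\}}\le C\delta^2e^{-\delta^2d}\le C/d$. Therefore
\begin{equation}\label{e:tail}
\av{Z_a^2F^2}\le C\delta\|F\|^2+C/d\qquad\text{whenever }F=O(Z_a).
\end{equation}

\section{High Temperature and the Critical Window}\label{s:window}

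\begin{proposition}\label{p:window}
If $\gamma K$ exceeds a large absolute constant and $0\le\beta\le1+\gamma/100$, then $|\rho[R]-\tilde\rho[R]|\le C/K$.
\end{proposition}

Let $\beta=1+\delta\ge\frac12$ for now. We condition $\nu$ on $Y=y$, where $|y|\le2$; Gaussian decompositions of this kind are used for functional inequalities in~\cite{BB}. The conditional law is the Ising model with
\[
J=\beta\big(P-\tfrac1n\mathbf 1\mathbf 1^\intercal+\tfrac1nI\big),\qquad H_i=\beta y.
\]
Denote its expectation by $\av\cdot_y$, its mean vector by $u$, and the average of the $u_i$ by $\bar u$. Set $\varepsilon=K^{-1/2}$ and $\eta=\max(1/K,n^{-1/2})$.

\begin{lemma}\label{l:conditional}
Under these assumptions,
\[
|\bar u-\tanh\beta y|\le\frac{C(|y|+\varepsilon)}K,\qquad|\av{x_R}_y-\psi(y)|\le\frac CK\Big(1+\frac{|z|}\eta\Big).
\]
\end{lemma}

\begin{proof}
The local fields are bounded, $\lambda_{\max}(J)\le\beta(1-\gamma+1/n)$, and $\sum_jJ_{ij}^2\le C/d$. So Lemma~\ref{l:poincare} gives $\Var F\le\frac2\gamma\sum_j\|\partial_jF\|^2$. Apply this to $\ell_i-\av{\ell_i}_y$ and then to its square to get $\|\ell_i-\av{\ell_i}_y\|_4\le C\varepsilon$. Taylor expansion now gives
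\[
u_i=\tanh\av{\ell_i}_y+O\big((|\av{\ell_i}_y|+\varepsilon)/K\big).
\]
With $\Lambda(t)=\beta^{-1}\artanh t-t$ and $\kappa=y-\bar u$, this becomes
\begin{equation}\label{e:mfeq}
((I-P)u)_i+\Lambda(u_i)=\kappa+e_i,\qquad|e_i|\le C(|u_i|+\varepsilon)/K.
\end{equation}
We have $\beta\Lambda'(t)\ge t^2-\delta$, and hence
\begin{equation}\label{e:slope}
\beta\,\frac{\Lambda(t)-\Lambda(t')}{t-t'}\ge\frac{\max(t^2,t'^2)}4-\delta.
\end{equation}

\emph{Extreme values.} Let $s=\max_i|u_i|$ and $\osc u=\max u-\min u\le2s$. Evaluating~\eqref{e:mfeq} at the two extremes gives $\Lambda(\max u)-\Lambda(\min u)\le C(s+\varepsilon)/K$. Thus
\begin{equation}\label{e:good}
s\cdot\osc u\le C/K
\end{equation}
whenever the slope of $\Lambda$ between the extremes is at least $cs^2$. (The case $s\le\varepsilon$ is trivial.) By~\eqref{e:slope} this applies if $s^2\ge8\delta$. In all cases, therefore, $s^2\le C(\gamma+\bar u^2)$.

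\emph{The average.} Write $|w|_2^2=\frac1n\sum_iw_i^2$. Multiply~\eqref{e:mfeq} by $u_i-\bar u$ and average. The spectral gap and~\eqref{e:slope} give $c(\gamma+\bar u^2)|u-\bar u|_2\le|e|_2$. Since $\gamma K$ is large,
\begin{equation}\label{e:l2}
|u-\bar u|_2\le\frac{C(|\bar u|+\varepsilon)}{K(\gamma+\bar u^2)}.
\end{equation}
The average of $\Lambda(u_i)$ is $\Lambda(\bar u)+O(s|u-\bar u|_2^2)$. Averaging~\eqref{e:mfeq} and using the bound on $s$, we obtain
\begin{equation}\label{e:kappa}
\kappa=\Lambda(\bar u)+O\big((|\bar u|+\varepsilon)/K\big).
\end{equation}
This is the first assertion, because $\kappa-\Lambda(\bar u)=y-\beta^{-1}\artanh\bar u$.

\emph{The oscillation.} We claim that
\begin{equation}\label{e:osc}
s\cdot\osc u\le C(1+|z|/\eta)/K.
\end{equation}
It remains to treat $s^2<8\delta$. We may also assume $\delta K\ge A$ for a large absolute constant $A$, since otherwise~\eqref{e:good} is immediate. Then $e_i$ and the error in~\eqref{e:kappa} are $O(\delta^{3/2}/A)$, while $|u-\bar u|_2=O(\sqrt\delta/A)$. By symmetry take $\bar u\ge0$.

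Suppose $\bar u\ge1.4\sqrt\delta$. Let $t=1.2\sqrt\delta$ and $w=(t-u)_+$. Then $w$ vanishes on at least half of the nodes. Also $\Lambda(t)\le\Lambda(\bar u)-c\delta^{3/2}\le\kappa+e_i$ for every $i$. Consequently
\[
\frac\gamma2\,w^\intercal w\le w^\intercal(I-P)w\le-w^\intercal(I-P)u\le\sum_iw_i\big(\Lambda(u_i)-\Lambda(t)\big)\le\delta\,w^\intercal w.
\]
This forces $w=0$. So $\beta\Lambda'\ge0.44\,\delta\ge cs^2$ between the extremes of $u$, and~\eqref{e:good} holds.

Suppose instead that $\bar u<1.4\sqrt\delta$. Then $|y|\le1.5\sqrt\delta$ by~\eqref{e:kappa}. As $m_*^2\ge3\delta/(1+3\delta)$, we get $|z|\ge\delta/2$. By~\eqref{e:mfeq}, Cauchy--Schwarz, \eqref{e:l2} and $\gamma\sqrt d\ge1$,
\[
\osc u\le\beta\osc(Pu+e)\le C\sqrt{n/d}\;|u-\bar u|_2+C\sqrt\delta/K\le C\sqrt{n\delta}/K.
\]
Hence $s\cdot\osc u\le C\delta\min(1,\sqrt n/K)=C\delta/(K\eta)$, which proves~\eqref{e:osc}.

\emph{Moments.} We have $\Var\zeta_i\le C/K$ and $|\zeta_i|\le\theta$ for a constant $\theta<1$. Lemma~\ref{l:replace} and a second order expansion of $\prod_{i\in R}\zeta_i$ around $u$ give
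\[
\av{x_R}_y=\prod_{i\in R}u_i+O\big(1/d+k^2\theta^{k-2}/K\big).
\]
The product differs from $\bar u^k$ by at most $k\theta^{k-2}s\cdot\osc u$. Finally, $\bar u^k=\psi(y)+O(1/K)$ by the first assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:window}]
Let $\beta\ge\frac12$. Under both models, $|Y|>2$ has probability $O(1/n)$. Under $\nu$, the logarithmic derivative of the density of $Y$ is $\beta n(\bar u-y)$. So this density is proportional to $e^{-nU+W}$, where $W$ is even, $W(m_*)=0$ and $W'=\beta n(\bar u-\tanh\beta y)$. Lemma~\ref{l:conditional} and $(|y|-m_*)^2\le|z|$ give
\[
|W(y)|\le\frac{Cn}K\Big(|z|+\frac1K\Big)\qquad\text{for }|y|\le2.
\]
For $0\le t\le1$, let $\E_t$ refer to the density proportional to $e^{-nU+tW}$ on $[-2,2]$. Lemma~\ref{l:cw}(a) gives $\E_tz^2\le C\eta^2$. Thus Lemma~\ref{l:conditional} yields
\[
\tilde\rho[R]-\rho[R]=\E_1\psi-\E_0\psi+O(1/K).
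\]
Recall that $|\psi-m_*^k|\le C|z|$. If $K\le\sqrt n$, then $\eta=1/K$ and both expectations are $m_*^k+O(1/K)$. Otherwise $|\partial_t\E_t\psi|=|\Cov_t(\psi,W)|\le Cn\eta^2/K=C/K$.

At $\beta=\frac12$, \eqref{e:ibp} shows that $\rho[R]\le C/n$, so both moments are at most $C/K$. By monotonicity the same holds for $\beta<\frac12$.
\end{proof}

\section{Long-Range Order at Every Node}\label{s:order}

In this section $J=\beta P$ and there is a uniform field $H$. We assume
\[
d^{-1/2}\le\delta\le c_0,\qquad1\le\beta\le1+2\delta,\qquad0\le H\le\delta^{3/2},
\]
so Lemma~\ref{l:apriori} applies with $A=3$. Set
\[
N=\delta^2d\ge1,\qquad Q=P^2\Big(\frac{I+P}2\Big)^{\lceil1/\delta\rceil}.
\]
The nontrivial eigenvalues of $Q$ lie in $[0,e^{-\gamma/(2\delta)}]$. The rows of $P$ have squared norm $1/d$, so for $p\ge1$,
\begin{equation}\label{e:Q}
\|Q^p\|_{\max}:=\max_{i,j}(Q^p)_{ij}\le\min\Big(\frac1d,\ \frac1n+\frac{e^{-p\gamma/(2\delta)}}d\Big).
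\end{equation}

\subsection{Lengthening the Interaction}

Recall that $T_{ij}=\av{x_R;x_ix_j}$, so that $\partial_\beta\av{x_R}=\frac12\tr(PT)$. Near the critical point we may replace $P$ here by $Q$, whose spectral gap is of order $\min(1,\gamma/\delta)$.

\begin{lemma}\label{l:smooth}
Let $c_0$ be small enough. If $|R|=2$ and $H=0$, or if $|R|=1$ and $H>0$, then
\[
\tr(QT)\le C\big(1+\partial_\beta\av{x_R}\big).
\]
\end{lemma}

\begin{proof}
For $i\notin R\cup\{j\}$ we have $T_{ij}=\av{x_R;x_j\tanh\ell_i}$. Since $|\ell_i|\le1.1<\pi/2$, we may expand $\tanh$ in its power series. Apply Lemma~\ref{l:newman}(b), taking $b$ to be the ghost when $|R|=1$. For $p\ge1$ it gives
\[
0\le\av{x_R;x_j\ell_i^{2p+1}}\le(2p+1)\av{\ell_i^{2p}}\av{x_R;x_j\ell_i}+\binom{2p+1}2\av{x_j\ell_i^{2p-1}}\av{x_R;\ell_i^2}.
\]
By Lemma~\ref{l:apriori}, $\av{\ell_i^2}$ and $\av{x_j\ell_i}$ are at most $C\delta$. Hence $\av{\ell_i^{2p}}$ and $\av{x_j\ell_i^{2p-1}}$ are at most $C\delta(1.1)^{2p}$. Also $\av{x_R;x_j\ell_i}\ge(PT)_{ij}$. Summing the series,
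\[
T_{ij}\ge(1-C\delta)(PT)_{ij}-C\delta\av{x_R;\ell_i^2}.
\]
Let $X_l=\tr(P^lT)$ for $l\ge1$. Multiply the last display by $(P^l)_{ij}$ and sum over the allowed pairs. By~\eqref{e:ghs},
\[
\sum_i\av{x_R;\ell_i^2}=\beta^2X_2+2\beta H\partial_H\av{x_R}\le C(X_2+1).
\]
The omitted pairs with $i=j$ contribute at most $X_1/d\le\delta X_1$ to $X_{l+1}$. Each $i\in R$ contributes $\av{x_R;h_i(P^lx)_i}\le C\delta$, by Cauchy--Schwarz and Lemma~\ref{l:apriori}. Therefore
\[
(1-C\delta)X_{l+1}\le X_l+C\delta(X_1+X_2+1).
\]
Taking $l=1$ gives $X_2\le C(X_1+1)$. Iterating gives $X_l\le C(X_1+1)$ for $l\le1/\delta+3$, and $\tr(QT)$ is a convex combination of these numbers.
\end{proof}

\subsection{Exchanging Field for Temperature}

\begin{lemma}\label{l:trade}
Suppose $H>0$ and $\min_iu_i\ge\sqrt\delta/16$. For every node $a$ and integer $p\ge1$,
\[
\sqrt\delta\,\partial_Hu_a\le Cp\Big(1+\frac{\log p}N\Big)(1+\partial_\beta u_a)-C\|Q^p\|_{\max}\,\partial_H^2u_a.
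\]
\end{lemma}

\begin{proof}
Take $R=\{a\}$, $g_i=\av{x_a;x_i}$ and $\chi=\sum_ig_i=\partial_Hu_a$. We have $T_{ik}=g_iu_k+g_ku_i+\av{x_a;x_i;x_k}$. The last terms are nonpositive and sum to $\partial_H^2u_a$. Hence
\begin{equation}\label{e:far}
\tr(Q^pT)\ge\tfrac18\sqrt\delta\,\chi+\|Q^p\|_{\max}\,\partial_H^2u_a.
\end{equation}
We bound the left side one step of $Q$ at a time.

With $\alpha=16^{-2}$, we have $\Gamma_{ik}\ge u_iu_k\ge\alpha\delta$ for all $i,k$, and $\Gamma_{ik}\le C\delta$ for $i\ne k$. Let $f_{ik}=T_{ik}/\Gamma_{ik}$, which vanishes on the diagonal. Then
\[
F_l:=\sum_{i,k}(Q^l)_{ik}f_{ik}\asymp\delta^{-1}\tr(Q^lT).
\]
Fix $l\ge1$. For each pair $i\ne j$, define
\[
r_k=\frac{\alpha^2\delta N\,(Q^l)_{ik}}{\Gamma_{ik}\Gamma_{jk}}\le\delta d\,(Q^l)_{ik}\le\delta,\qquad q=q_{ij}=\sum_kr_k\tau_k.
\]
By~\eqref{e:dup},
\begin{equation}\label{e:step}
F_{l+1}-F_l=\sum_{i,j,k}Q_{ij}(Q^l)_{ik}(f_{jk}-f_{ik})=\frac1{\alpha^2\delta N}\sum_{i\ne j}Q_{ij}\,\E[(\omega_{ji}-\omega_{ij})q_{ij}].
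\end{equation}
For any $M\ge1$ we have $|q|\le MN+2e^{-MN}\cosh q$. Since $q$ is a function of $\tau$, \eqref{e:dup} also gives
\begin{equation}\label{e:cut}
\E[(\omega_{ji}-\omega_{ij})q]\le MN\,T_{ij}+2e^{-MN}\,\E[(\omega_{ij}+\omega_{ji})\cosh q].
\end{equation}
By the symmetry between $x$ and $x'$, the last expectation equals $\E[(x_a-x_a')x_ix_j\cosh q]$. The pair $(x,x')$ is itself a ferromagnet. Apply Griffiths' inequality and then Lemma~\ref{l:newman}(a) to each term of the power series in $q$. This bounds the expectation by
\begin{equation}\label{e:series}
\Cov(x_a,\,x_ix_je^q)\le g_i\,\E[x_je^q]+g_j\,\E[x_ie^q]+\sum_kg_kr_k\,\E[x_ix_jx_k'e^q].
\end{equation}
Tilting by $e^{sq}$, with $0\le s\le1$, adds a coupling $sr_k\le\delta$ between $x_k$ and $x_k'$. Lemma~\ref{l:apriori} applies to the tilted model, so the tilted mean of $q$ is at most $C\delta\sum_kr_k\le CN$. Thus $\E e^q\le e^{CN}$. By the same lemma, \eqref{e:series} is at most
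\[
Ce^{CN}\sqrt\delta\,\big(g_i+g_j+N(Q^lg)_i\big).
\]
Insert this in~\eqref{e:cut} and~\eqref{e:step}, and sum over $l<p$. We obtain
\[
\tr(Q^pT)\le CpM\tr(QT)+Cp\,e^{(C-M)N}\sqrt\delta\,\chi.
\]
Choose $M=C'+N^{-1}\log p$, with the constant $C'$ so large that the last term is at most $\sqrt\delta\chi/16$. The lemma follows from~\eqref{e:far} and Lemma~\ref{l:smooth}.
\end{proof}

\begin{proposition}\label{p:order}
There is an absolute constant $c_1>0$ such that, for all sufficiently large $L$, the model $\nu$ at $\beta=1+2\delta_1$ satisfies $\av{x_am}\ge c_1\delta_1$ for every $a$.
\end{proposition}

\begin{proof}
Take $\delta=\delta_1$. For $r\ge0$ let
\[
\beta_r=1+(2-2^{-r/2})\delta,\qquad H_r=\frac{2^{-r}}{\sqrt\delta\,d}\le\delta^{3/2},\qquad s_r=\delta^{-1/2}\min_au_a(\beta_r,H_r).
\]
At $(\beta_0,H_0)$, let $a$ minimize $u_a$ and put $v=\av{\ell_a}\ge\beta_0u_a$. By~\eqref{e:ghs},
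\[
\Var\ell_a\le\frac{\beta_0^2(Pu)_a}{dH_0}\le\beta_0\sqrt\delta\,v.
\]
Lemma~\ref{l:mf} gives $1/\beta_0\ge1-v^2-\beta_0\sqrt\delta\,v$, so $v\ge\sqrt\delta/2$. It also gives $u_a\ge v(1-C\delta)\ge v/2$ if $c_0$ is small. Thus $s_0\ge1/4$. The constant $c_0$ is now fixed.

Suppose $s_r\ge1/8$. By monotonicity and concavity in $H$, the hypothesis of Lemma~\ref{l:trade} holds on $[\beta_r,\beta_{r+1}]\times[H_{r+1},H_r]$. Apply that lemma with $t=r+L^{1/4}$ and $p=\lceil2t\delta/\gamma\rceil$. Since $c_0\le\delta/\gamma=N/(\delta K)\le N$, using~\eqref{e:Q} we get
\[
\sqrt\delta\,\partial_Hu_a\le\frac{Ct^2\delta}\gamma(1+\partial_\beta u_a)-C\Big(\frac1n+\frac{e^{-t}}d\Big)\partial_H^2u_a.
\]
Integrate over $H$ and average over $\beta$ in this rectangle. By monotonicity the left side becomes at least $\sqrt\delta\,[u_a(\beta_r,H_r)-u_a(\beta_{r+1},H_{r+1})]$. As $u_a\le C\sqrt\delta$, the average of $1+\partial_\beta u_a$ is at most $C2^{r/2}/\sqrt\delta$. By~\eqref{e:ghs}, the integral of $-\partial_H^2u_a$ is at most $C\sqrt\delta/H_r$. Dividing by $\delta$ and using $\delta K\ge L$ gives
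\[
s_r-s_{r+1}\le C\Big(\frac{(r+L^{1/4})^2\,2^{-r/2}}L+2^re^{-r-L^{1/4}}+\frac{2^rd}n\Big).
\]
For large $L$ the first two terms contribute at most $1/16$ when summed over all $r$. Let $r_*$ be the least $r\ge0$ with $2^rd\ge c'n$. If the absolute constant $c'$ is small, the third terms with $r<r_*$ also contribute at most $1/16$. By induction, $s_{r_*}\ge1/8$. Finally, \eqref{e:ghs} and monotonicity show that in zero field at $\beta=1+2\delta$,
\[
n\av{x_am}\ge\frac{u_a(\beta_{r_*},H_{r_*})}{H_{r_*}}\ge\frac{c'}8\,\delta n.\qedhere
\]
\end{proof}

\section{From Long-Range Order to the Sharp Rate}\label{s:sharp}

We return to $\nu$, with $\beta=1+\delta\le\bar\beta$ and $\delta\ge\delta_1$. In this range $1/d\le C\delta/K$. Primes denote derivatives in $\beta$. Set
\[
v_a=\av{x_am},\qquad\bar v=\av{m^2}=\frac1n\sum_av_a,\qquad D_a=1+v_a',\qquad\bar D=1+\bar v'.
\]
Then $D_a,\bar D\ge1$ by Griffiths' inequality, and $v_a\le C\delta$ by Lemma~\ref{l:apriori}. Decreasing $c_1$ if necessary, we assume $m_*^2\ge c_1\delta$.

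\begin{lemma}\label{l:ode}
If $\min_iv_i\ge c_1\delta/4$, then every minimizer $a$ of $v_a$ satisfies
\[
m_*^2-v_a\le C(D_a+\bar D)/K.
\]
\end{lemma}

\begin{proof}
\emph{The correlation matrix is nearly of rank one.} Let $Q$ be as in Section~\ref{s:order} if $\delta\le c_0$, and let $Q=P$ otherwise. In both cases $Q$ has spectral gap at least $c\gamma/\delta$. Applying the gap to indicators of level sets gives, for every vector $f$,
\begin{equation}\label{e:cheeger}
\sum_{i,j}Q_{ij}|f_i-f_j|\ge\frac{c\gamma}{\delta n}\sum_{i,j}|f_i-f_j|.
\end{equation}
Let $a$ be any node. Multiply~\eqref{e:leb} by $Q_{ij}$, sum over $i,j$, and average over $b$. Using Lemma~\ref{l:smooth} when $\delta\le c_0$, we get
\[
\sum_{i,j}Q_{ij}|\Gamma_{ai}v_j-\Gamma_{aj}v_i|\le CD_a.
\]
Define $E_{ai}=\Gamma_{ai}-v_av_i/\bar v=(n\bar v)^{-1}\sum_j(\Gamma_{ai}v_j-\Gamma_{aj}v_i)$. Since $v_i\asymp\delta$, \eqref{e:cheeger} with $f_i=\Gamma_{ai}/v_i$ yields
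\[
\sum_i|E_{ai}|\le CD_a/\gamma.
\]
Write $h_a=\alpha_am+\xi_a$, where $\alpha_a=(Pv)_a/\bar v\asymp1$, so that $\av{m\xi_a}=0$. Then $\av{x_a\xi_a}=(EP)_{aa}$ and $\|\xi_a\|^2=(PEP)_{aa}$. The entries of $P$ and $P^2$ are at most $1/d$, and so
\begin{equation}\label{e:xi}
\av{x_a\xi_a}\le\frac{CD_a}K,\qquad\frac1n\sum_a\|\xi_a\|^2\le\frac{C\bar D}K.
\end{equation}

\emph{Concentration of $|m|$.} Let $F(y)=y\tanh\beta y$. By~\eqref{e:stein},
\[
\frac2n\,\bar v'=\frac1n\sum_a\av{m^2;x_ah_a}=\frac1n\sum_a\av{m^2;F(h_a)}+O(1/n).
\]
As a function of $m^2$, $F(\alpha_am)$ has derivative at least $c$. Hence $\av{m^2;F(\alpha_am)}\ge c\Var(m^2)$. Moreover $|F(h_a)-F(\alpha_am)|\le CZ_a|\xi_a|$. Cauchy--Schwarz, \eqref{e:tail} and~\eqref{e:xi} give
\[
c\Var(m^2)\le C\bar D/n+C\big(\Var(m^2)\cdot\delta\bar D/K\big)^{1/2}.
\]
Thus $\Var(m^2)\le C\delta\bar D/K$, and
\[
\Var|m|\le\big\||m|-\sqrt{\bar v}\big\|^2\le\Var(m^2)/\bar v\le C\bar D/K.
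\]
Let $\sigma=\av{|m|}$. Since $\bar v\asymp\delta$ and $\|m\|_4\le C\sqrt\delta$, H\"older's inequality gives $\sigma\asymp\sqrt\delta$.

\emph{Concentration of one local field.} Now let $a$ be a minimizer, and put $\eta=(D_a+\bar D)/K$. The arguments of $\tanh$ being bounded,
\[
\av{(\zeta_a-\tanh\beta\alpha_am)\,\xi_a}\ge c\|\xi_a\|^2.
\]
The function $\tanh\beta\alpha_am$ is within $C\big||m|-\sigma\big|$ of $(m/\sigma)\tanh\beta\alpha_a\sigma$, which is orthogonal to $\xi_a$. Also $\av{\zeta_a\xi_a}=\av{x_a\xi_a}+O(1/n)$ by~\eqref{e:stein}. With~\eqref{e:xi}, these facts give $c\|\xi_a\|^2\le C\eta+C\sqrt\eta\,\|\xi_a\|$. So $\|\xi_a\|^2\le C\eta$.

\emph{The mean-field equation.} Put $\theta=(Pv)_a/\sigma\asymp\sqrt\delta$. With $\operatorname{sgn}0=1$, let
\[
V=\operatorname{sgn}(m)h_a-\theta=\operatorname{sgn}(m)\xi_a+\alpha_a\big(|m|-\bar v/\sigma\big).
\]
Then $\av{|m|V}=0$ and $V=O(Z_a)$. Since $0\le\bar v/\sigma-\sigma=\Var|m|/\sigma\le C\sqrt\eta$, we also have $\|V\|^2\le C\eta$. By~\eqref{e:stein}, the bound $|\tanh''t|\le2|t|$, and~\eqref{e:tail},
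\[
v_a\ge\av{m\zeta_a}=\av{|m|\tanh\beta(\theta+V)}\ge\sigma\tanh\beta\theta-C\av{Z_a^2V^2}\ge\sigma\tanh\beta\theta-C\delta\eta.
\]
By minimality, $\theta\ge\theta_0:=v_a/\sigma\asymp\sqrt\delta$. Hence $\tanh\beta\theta_0-\theta_0\le C\sqrt\delta\,\eta$, and~\eqref{e:calc} gives $m_*^2-\theta_0^2\le C\eta$. To finish, note that
\[
\theta_0^2\le v_a\bar v/\sigma^2=v_a+(v_a/\sigma^2)\Var|m|\le v_a+C\eta.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:sharp}
If $L$ is large enough and $1+3\delta_1\le\beta\le\bar\beta$, then $|\tilde\rho[R]-m_*^k|\le C/K$.
\end{proposition}

\begin{proof}
Lemma~\ref{l:upper} gives the upper bound, and shows that $\bar v$ and $\|\zeta_a\|^2$ are at most $m_*^2+C/K$.

Let $v=\min_av_a$. By Proposition~\ref{p:order} and monotonicity, $v\ge c_1\delta/4$ for $2\delta_1\le\delta\le4\delta_1$. Let $\delta_2\le\bar\beta-1$ be maximal such that this inequality holds on $[2\delta_1,\delta_2]$. The function $v$ is Lipschitz, and almost everywhere $v'=v_a'$ for a minimizer $a$. By Lemma~\ref{l:ode} and~\eqref{e:calc}, the function $\Psi=2m_*^2-v-\bar v$ satisfies
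\[
\Psi\le2(m_*^2-v)\le(C-C'\Psi')/K
\]
almost everywhere on $[2\delta_1,\delta_2]$. Gr\"onwall's inequality gives
\[
\Psi\le C/K+C\delta_1e^{-K(\delta-2\delta_1)/C'},
\]
which is $O(1/K)$ for $\delta\ge3\delta_1$. With the upper bound on $\bar v$, we conclude that
\begin{equation}\label{e:v}
v\ge m_*^2-C/K\qquad\text{for }3\delta_1\le\delta\le\delta_2.
\end{equation}
The right side is at least $(c_1-C/L)\delta$, which exceeds $c_1\delta/4$ for large $L$. By continuity, $\delta_2=\bar\beta-1$.

By~\eqref{e:stein} and~\eqref{e:v}, $\av{\zeta_am}\ge m_*^2-C/K$ for every $a$. Hence $\|\zeta_a-m\|^2\le C/K$, and
\[
\av{\zeta_a\zeta_b}=\av{\zeta_am}+\av{\zeta_bm}-\bar v+\av{(\zeta_a-m)(\zeta_b-m)}\ge m_*^2-C/K.
\]
By Lemma~\ref{l:replace}, the same bound holds for $\Gamma_{ab}$. Split $R$ into pairs and apply Griffiths' inequality:
\[
\tilde\rho[R]\ge(m_*^2-C/K)_+^{k/2}\ge m_*^k-Ckm_*^{k-2}/K.
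\]
The factor $km_*^{k-2}$ is bounded, because $m_*\le\tanh\bar\beta$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Fix $L$ large enough for the three propositions. If $\beta\ge1+3\delta_1$, then $(\beta-1)n\ge c_0K$. Lemma~\ref{l:cw}(b) and Proposition~\ref{p:sharp} show that both moments equal $m_*^k+O(1/K)$.

Now let $\beta<1+3\delta_1$. If $\delta_1=c_0\gamma$, then $\gamma K\ge L$ and $\beta\le1+\gamma/100$, so Proposition~\ref{p:window} applies. If $\delta_1=L/K$, then both moments lie between $0$ and their values at $1+3\delta_1$. By the first paragraph and~\eqref{e:calc}, those values are at most $C\delta_1+C/K=O(1/K)$.

In every case the error is $O(1/K)$, and $K\ge(d-\lambda_2)/2$. \qed

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

\subsection{Every Sparse Graph Has Error at Least of Order $1/d$}

Here constants depend on $\beta>1$. Add a uniform field $H=s/d$, where $s>0$ is a small constant, and let $a$ maximize $u_a$. We claim that $u_a\le m_*-c/d$.

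We may assume $u_a\ge m_*/2$. Lemma~\ref{l:mf} gives $u_a\le\tanh\av{\ell_a}$, and $\av{\ell_a}\le\beta u_a+H$. For small $s$ it follows that $\bar\Theta=\av{\ell_a}$ lies in $[m_*/2,\,\beta(1+m_*)/2]$.

The fraction in~\eqref{e:fk} is at most $(1-c\,\Xi^2)\tanh\Theta$. Each neighbor of $a$ outside the ghost cluster contributes at least $(\beta/d)^2$ to the conditional variance of $\Xi$. That variance is therefore at least $(\beta-\Theta)/d$. So for every small $c'>0$,
\[
u_a\le\E f(\Theta),\qquad f(t)=\tanh t-\frac{c'}d(\beta-t)\tanh t.
\]
On $[0,\beta+1]$, $\tanh t$ lies below its tangent at $\bar\Theta$ by at least $c(t-\bar\Theta)^2$. Hence $f$ also lies below its tangent at $\bar\Theta$ when $c'$ is small. This gives
\[
u_a\le f(\bar\Theta)\le\tanh\beta u_a+(s-c)/d,
\]
with $c$ independent of $s$. Choosing $s\le c/2$ proves the claim.

By monotonicity and~\eqref{e:ghs}, the average pair correlation of $\nu$ is at most
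\[
u_a^2+\frac1{nH}\le m_*^2-\frac cd+\frac{Cd}n.
\]
By Lemma~\ref{l:cw}(b), that of $\mu$ is at least $m_*^2-C/n$. This proves part (a).

\subsection{Two Weakly Joined Cliques}

Take two cliques of size $d-\kappa+1$ and join them by a $\kappa$-regular bipartite graph. The eigenvalues are $d$, $d-2\kappa$, and numbers at most $\kappa-1$. So $d-\lambda_2=2\kappa$ when $\kappa\le d/3$. Let $m_1,m_2$ be the average spins of the cliques, and let $\phi=(m_1-m_2)/2$. By exchangeability $\E_\mu\phi^2\le1/n$, and hence $\mathcal E\ge\E_\nu\phi^2-1/d$. It suffices to find $\beta\in[1,2]$ with $\E_\nu\phi^2\ge c/\kappa$. Let $s>0$ be a small absolute constant.

If $\kappa\ge s^2\sqrt d$, take $\beta=1$. Lemma~\ref{l:apriori} with $\delta=d^{-1/2}$ gives $\|\zeta_i-h_i\|\le Cd^{-3/4}$. Apply~\eqref{e:stein} with $F=\phi$, and average over $i$ with opposite signs on the two cliques. The result is
\[
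\|\phi\|^2\ge(1-2\kappa/d)\|\phi\|^2-Cd^{-3/4}\|\phi\|+c/d.
\]
Hence $\|\phi\|^2\ge c\min(1/\kappa,d^{-1/2})\ge cs^2/\kappa$.

If $\kappa<s^2\sqrt d$, take $\beta=1+\delta$ with $\delta=s/\kappa$. Then $\delta^2d\ge s^{-2}$ and $\kappa/d\le s^3\delta$. Each clique on its own is a Curie--Weiss model at inverse temperature at least $1+\delta/2$. By monotonicity and Lemma~\ref{l:cw}(b), both $\av{m_1^2}$ and $\av{m_2^2}$ are at least $(c-Cs^2)\delta$.

Now raise the couplings between the cliques linearly from zero. By Lemma~\ref{l:apriori}, the derivative of $\av{m_1m_2}$ is at most
\[
\frac\beta d\sum_{\{i,j\}}\av{m_1m_2x_ix_j}\le C\kappa\delta^2=Cs\delta,
\]
where the sum is over edges between the cliques. Initially $\av{m_1m_2}=0$. For small $s$ we therefore get $\E_\nu\phi^2\ge c\delta=cs/\kappa$, which proves part (b). \qed

\appendix
\section{Proofs of Lemmas}

\subsection{Proof of Lemma~\ref{l:poincare}}

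Let $\mathcal D_iF=(x_i-\zeta_i)\partial_iF$ and $\varphi_i=(1-\zeta_i^2)\partial_iF$. Each $\mathcal D_i$ is an orthogonal projection, and $\|\varphi_i\|\le\|\mathcal D_iF\|\le\|\partial_iF\|$. Constants in this proof depend on $A$.

Fix $i\ne j$, and let $\E$ denote expectation given the other spins. Let $t_i,t_j$ be the conditional means that $x_i,x_j$ would have if $J_{ij}$ were zero. Write
\[
F=F_0+\alpha(x_i-t_i)+\alpha'(x_j-t_j)+\kappa(x_i-t_i)(x_j-t_j).
\]
Then $\mathcal Q=\E[\mathcal D_iF\,\mathcal D_jF]+J_{ij}\E[\varphi_i\varphi_j]$ is a quadratic form in $(\alpha,\alpha',\kappa)$. Its coefficients are smooth functions of $J_{ij}$ and the two conditional fields, all of which are bounded. At $J_{ij}=0$ it equals $(1-t_i^2)(1-t_j^2)\kappa^2$. At $\kappa=0$, \eqref{e:stein} gives
\[
\mathcal Q=\alpha\alpha'\,\E\big[(1-\zeta_i^2)\big(J_{ij}(1-\zeta_j^2)-\partial_i\zeta_j\big)\big]=O(J_{ij}^2|\alpha\alpha'|).
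\]
Consequently
\[
\mathcal Q\ge c\kappa^2-C|J_{ij}\kappa|\big(|\alpha|+|\alpha'|+|\kappa|\big)-CJ_{ij}^2|\alpha\alpha'|\ge-CJ_{ij}^2(\alpha^2+\alpha'^2+\kappa^2).
\]
The last parenthesis is at most $C\,\E[(\mathcal D_iF)^2+(\mathcal D_jF)^2]$. Take expectations and sum over $i\ne j$. With $\mathcal L=\sum_i\mathcal D_i$ and $\varphi^\intercal J\varphi\le\lambda_{\max}(J)\,\varphi^\intercal\varphi$, we obtain
\[
\|\mathcal LF\|^2\ge\Big(1-\lambda_{\max}(J)-C\max_i\sum_jJ_{ij}^2\Big)\av{F\,\mathcal LF}.
\]
Applied to eigenfunctions, this bounds every nonzero eigenvalue of $\mathcal L$ from below. The kernel of $\mathcal L$ consists of the constants, and $\av{F\,\mathcal LF}\le\sum_i\|\partial_iF\|^2$. The lemma follows. \qed

\subsection{Proof of Lemma~\ref{l:newman}}

We use random currents~\cite{Aiz,DC}. A current $\mathbf n$ assigns a nonnegative integer to each edge and has weight $\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$. Its sources are its nodes of odd degree. Read lists modulo $2$. Let $\mathbf M^{S,S'}$ be the product weight on pairs of currents with sources $S$ and $S'$, divided by the total weight of sourceless pairs. Its total mass is $\av{x_S}\av{x_{S'}}$.

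The switching lemma states that, on the event that $i$ and $j$ are connected in the sum of the two currents, adding $i,j$ to both source lists does not change the measure of any event depending on that sum. In particular,
\[
\mathbf M^{Sab,\,S'}[a\not\leftrightarrow b]=\av{x_Sx_ax_b}\av{x_{S'}}-\av{x_S}\av{x_{S'}x_ax_b}.
\]
Thus $\av{x_ax_b;x_S}=\mathbf M^{Sab,\,\emptyset}[a\not\leftrightarrow b]$. Every cluster contains an even number of sources. So when $a\not\leftrightarrow b$, there are entries $k,l$ of $S$ with $k\leftrightarrow a$ and $l\leftrightarrow b$. Put $S'=S\setminus\{k,l\}$. Switching $a,k$ and then $b,l$ bounds the contribution of these two entries by
\[
\mathbf M^{S',\,klab}[a\not\leftrightarrow b]=\av{x_ax_bx_kx_l}\av{x_{S'}}-\av{x_kx_l}\av{x_{S'}x_ax_b}\le\av{x_ax_b;x_kx_l}\av{x_{S'}}.
\]
The last step is Griffiths' inequality. The two possible orders of $k,l$ give disjoint events, so the bound covers both. This proves (b).

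For (a), let $b$ be the ghost, and append one or two copies of it to $S$ so that the length is even. In the argument above, $l$ can then always be taken to be the last entry. \qed

\subsection{Proof of Lemma~\ref{l:cw}}

(a) Let $\beta\ge1$, so that $U(y)-U(m_*)\asymp z^2$. Up to an additive constant, the exponent $-nU+W$ lies between $-Cn(z^2+\eta^2)$ and $-cnz^2+Cn\eta^2$. The set $\{y\in[-2,2]:|z|\le r\}$ has length of order $\min(1,r/(m_*+\sqrt r))$. Comparing with the set $\{|z|\le\eta\}$ gives, for $t\ge1$,
\[
\mathbb P(t\eta\le|z|\le2t\eta)\le Ct\exp\big(-(ct^2-C)n\eta^2\big).
\]
Since $n\eta^2\ge1$, summing over large dyadic $t$ proves the claim.

If $\beta<1$, then $z=y^2$ and $U(y)-\frac12\beta(1-\beta)z\asymp z^2$. The same argument applies when the term linear in $z$ is omitted from $U$. Restoring it multiplies the density by a decreasing function of $z$, which can only lower $\E z^2$.

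(b) Part (a) with $W=0$ and $\eta=n^{-1/2}$ gives $\E_\mu[z^2;|Y|\le2]\le C/n$. On $\{|Y|>2\}$ we have $|Y|\le2|Z|/\sqrt{\beta n}$, so $\E_\mu z^2\le C/n$ as well. Expanding in $y^2$,
\[
y(y-\tanh\beta y)=\tfrac12\big(1-\beta(1-m_*^2)\big)z+O(z^2).
\]
Hence~\eqref{e:ibp} and~\eqref{e:calc} give $|\E_\mu z|\le C/(\delta n)$. Finally, $\psi(y)=m_*^k+a_kz+O(z^2)$ with $|a_k|\le C$, uniformly in $k$ and $y$. Taking expectations completes the proof. \qed

\end{document}
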